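\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Deg}{\mathrm{Deg}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\sgn}{\mathrm{sgn}\,}

\begin{document}
\title{\textbf{Periodic solutions for nonresonant parabolic equations on $\R^N$ via the Brouwer degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the two theorems of \'Cwiszewski and {\L}ukasiak on $T$-periodic solutions of the asymptotically linear equation $u_t=\Delta u+f(t,x,u)$, $x\in\R^N$. The first yields a periodic solution when there is no resonance at infinity. The second yields a nontrivial one when, in addition, there is no resonance at zero and the numbers of positive eigenvalues of the two averaged linearizations have different parity. The equation is projected onto finite dimensional spaces of trigonometric polynomials in time. Compactness then follows by testing with $u$ and $u_t$, and averaging reduces to the limit of a determinant. The first theorem is obtained under fewer assumptions.
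\end{abstract}

\section{Introduction}

This note deals with the existence of $T$-periodic solutions of
\begin{equation}\label{eq}
u_t=\Delta u+f(t,x,u),\qquad x\in\R^N,\ t>0,
\end{equation}
where $f:[0,+\infty)\times\R^N\times\R\to\R$ satisfies
\begin{equation}\label{per}
f(t+T,x,u)=f(t,x,u).
\end{equation}
Solutions are understood in the class $C([0,+\infty),H^1)\cap C((0,+\infty),H^2)\cap C^1((0,+\infty),L^2)$; function spaces are real and taken over $\R^N$ unless another domain is shown. For bounded domains the subject is classical, see Brezis and Nirenberg \cite{BN} and Hess \cite{Hess}. On $\R^N$, where the heat semigroup is not compact, \'Cwiszewski and {\L}ukasiak treated the nonresonant problem in \cite{CL} and a resonant one in \cite{CL2}. They work with the translation along trajectories operator, and they need the fixed point index for ultimately compact maps, measures of noncompactness, tail estimates in the manner of Wang \cite{Wang} and Prizzi \cite{Prizzi}, and an extension of Henry's averaging principle \cite{Henry}. We know of no other proof of the results of \cite{CL}. Our aim is to give one that needs none of these tools.

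Fix $p\in(2,\infty)$ with $p\geq N$, and let $P:=L^p+L^\infty$ carry the usual norm of a sum of Banach spaces. Besides (\ref{per}) we require that $f$ is measurable in $x$ and that
\begin{gather}
|f(t,x,0)|\leq m_0(x),\label{f0}\\
|f(t,x,u)-f(s,x,v)|\leq(\tilde k(x)+k(x)|u|)|t-s|^\theta+l(s,x)|u-v|,\label{lip}\\
(f(t,x,u)-f(t,x,v))(u-v)\leq(b(x)-a)|u-v|^2,\label{dis}
\end{gather}
where $m_0,\tilde k\in L^2$, $k\in P$, $\sup_{t\geq0}\|l(t,\cdot)\|_P<\infty$, $\theta\in(0,1)$, $a>0$ and $b\in L^p$. Pointwise conditions are imposed for $x$ outside a fixed null set and for all values of the other variables. The linearizations at infinity and at zero are
\begin{gather}
\lim_{|u|\to\infty}f(t,x,u)/u=\omega(t,x),\label{inf}\\
\lim_{u\to0}f(t,x,u)/u=\alpha(t,x).\label{zero}
\end{gather}
As in \cite{CL}, each of these two conditions includes the requirement that the limit, $\gamma=\omega$ or $\gamma=\alpha$, satisfies
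\begin{equation}\label{hol}
|\gamma(t,x)-\gamma(s,x)|\leq k_1(x)|t-s|^\nu\quad\mbox{for some }k_1\in P,\ \nu\in(0,1).
\end{equation}
Put $\widehat\gamma(x):=\frac1T\int_0^T\gamma(t,x)\dd t$. We call $\gamma$ \emph{nonresonant at} $\lambda\in(0,1]$ if zero is the only $T$-periodic solution of
\begin{equation}\label{lin}
u_t=\lambda\Delta u+\lambda\gamma(t,x)u,
\end{equation}
and \emph{nonresonant at} $\lambda=0$ if $\Ker(\Delta+\widehat\gamma)=\{0\}$. Let $m_\gamma$ be the number of positive eigenvalues of $\Delta+\widehat\gamma$, counted with multiplicity. It is finite by Lemma \ref{spec} below.

\begin{theorem}\label{T1}
Let $f$ satisfy \eqref{per}--\eqref{inf}. If $\omega$ is nonresonant at $\lambda=1$, then \eqref{eq} has a $T$-periodic solution
\begin{equation}\label{class}
u\in C([0,+\infty),H^2)\cap C^1([0,+\infty),L^2).
\end{equation}
\end{theorem}

\noindent Under (\ref{zero}) the zero function solves (\ref{eq}), and the question is whether there is another periodic solution.

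\begin{theorem}\label{T2}
Let $f$ satisfy \eqref{per}--\eqref{zero}. If $\omega$ and $\alpha$ are nonresonant at every $\lambda\in[0,1]$ and $m_\alpha\not\equiv m_\omega\pmod 2$, then \eqref{eq} has a nonzero $T$-periodic solution in the class \eqref{class}.
\end{theorem}

\begin{remark}
(a) These statements contain Theorems 1.1 and 1.2 of \cite{CL}, where $m_\alpha$ and $m_\omega$ are denoted by $m(0)$ and $m(\infty)$. There the first theorem also assumes nonresonance of $\omega$ at every $\lambda\in[0,1)$.

(b) The splittings $\alpha=\alpha_0-\alpha_\infty$ and $\omega=\omega_0-\omega_\infty$ postulated in \cite{CL} are not needed here, and (\ref{dis}) is used only with $v=0$.
\end{remark}

We apply the Galerkin method in space and time together, with finite dimensional spaces that are invariant under $\partial_t$. An approximate solution $u$ can then be tested with both $u$ and $u_t$. This bounds its $H^1$ norm in $(t,x)$ by its $L^2$ norm on \emph{one fixed bounded cylinder}, plus the norm of $f(\cdot,\cdot,0)$ (Lemma \ref{key}). Hence the local Rellich theorem prevents the relevant weak limits from vanishing, and strong convergence on all of $\R^N$ is never required. The degree to be computed is the sign of $\det(D+\lambda A)$, where $D$ and $A$ represent $\partial_t$ and $-\Delta-\gamma$. Letting $\lambda\to0^+$ shows that this sign is $(-1)^{m_\gamma}$.

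The ingredients have a long history. Comparing degrees at zero and at infinity goes back to Krasnosel'skii \cite{Kras}. Trigonometric Galerkin approximations of periodic solutions were used by Cesari \cite{Cesari} and Urabe \cite{Urabe}, and continuation in $\lambda$ to the averaged equation is Mawhin's method \cite{Mawhin}. Degrees of Galerkin approximations are standard for maps of monotone type, see Browder \cite{Browder}; a degree for parabolic problems with such maps is due to Berkovits and Mustonen \cite{BM}. From \cite[Prop.~5.5 and 6.1]{CL} we keep the linear homotopy between $f$ and $\gamma u$ and the rescaling argument for a priori bounds, but no result of that paper is used.

Section 2 lists the textbook facts that we need. Section 3 contains an elementary inequality, its spectral consequence and the regularity of weak solutions. The approximate equations and their degree are studied in Section 4, and Section 5 concludes the proofs.

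\section{Preliminaries}

\noindent{\bf Notation}. Functions that are $T$-periodic in $t$ are regarded as functions on $Q:=(\R/T\Z)\times\R^N$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(Q)$, and $\nabla$ for the gradient in $x$. For $u$ in $E:=H^1(Q)$ we put
\[
\|u\|_V^2:=\|u\|^2+\|\nabla u\|^2=\int_0^T\|u(t)\|_{H^1}^2\dd t,\qquad
\|u\|_E^2:=\|u\|_V^2+\|u_t\|^2.
\]

\noindent{\bf Convergence}. By Rellich's theorem, a bounded sequence in $E$ has a subsequence that converges
\begin{equation}\label{conv}
\mbox{weakly in }E,\quad\mbox{strongly in }L^2_{\rm loc}(Q),\quad\mbox{and a.e. in }Q.
\end{equation}
A bounded sequence in $L^2(Q)$ that converges a.e. converges weakly to the same limit.

\medskip
\noindent{\bf Brouwer degree}. Let $G$ be a continuous map of a finite dimensional space into itself, with no zeros on the boundary of a bounded open set $U$. Its degree $\Deg(G,U)$ is additive in $U$ and invariant under homotopies without zeros on $\partial U$. If it is nonzero, then $G$ has a zero in $U$. If $G$ is a linear isomorphism and $0\in U$, it equals $\sgn\det G$ (see \cite{GD}).

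\medskip
\noindent{\bf The Cauchy problem}. Let $g:[0,+\infty)\times H^1\to L^2$ be $T$-periodic in $t$ and satisfy
\begin{equation}\label{g}
\|g(t,w)-g(s,z)\|_{L^2}\leq c(1+\|w\|_{H^1})|t-s|^\vartheta+c\|w-z\|_{H^1}
\end{equation}
with $c>0$ and $\vartheta\in(0,1)$. For $\lambda>0$ and $t_0\geq0$, the equation $\dot u=\lambda\Delta u+\lambda g(t,u)$ with any prescribed $u(t_0)\in H^1$ has a solution in $C([t_0,+\infty),H^1)\cap C((t_0,+\infty),H^2)\cap C^1((t_0,+\infty),L^2)$; see \cite[Ch.~3]{Henry} or \cite[Sect.~6.3]{Pazy}. This is used only for regularity.

\section{Estimates and regularity for the parabolic equation}

From now on (\ref{per})--(\ref{dis}) hold, and $\gamma$ stands either for $\omega$, with (\ref{inf}) assumed, or for $\alpha$, with (\ref{zero}) assumed. Put $e(t,x):=|f(t,x,0)|$. Then $e\in L^2(Q)$, and $e=0$ if (\ref{zero}) holds. In both cases $\gamma$ is a limit of the quotients $(f(t,x,u)-f(t,x,0))/u$. It is therefore measurable and $T$-periodic, and
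\[
|\gamma|\leq l,\qquad\gamma\leq b-a.
\]
Consequently the functions $f_\mu(t,x,u):=\mu f(t,x,u)+(1-\mu)\gamma(t,x)u$, $\mu\in[0,1]$, satisfy
\begin{equation}\label{point}
|f_\mu(t,x,u)|\leq e+l|u|,\qquad f_\mu(t,x,u)u\leq e|u|+(b-a)u^2.
\end{equation}
The choice of $p$ gives $H^1\subset L^{2p/(p-2)}$, so by H\"older's inequality there is $S>0$ with
\begin{equation}\label{sob}
\|hw\|_{L^2}\leq S\|h\|_P\|w\|_{H^1}\quad\mbox{for }h\in P,\ w\in H^1.
\end{equation}
Let $L:=S\sup_t\|l(t,\cdot)\|_P$ and ${\bf F}_\mu(u)(t,x):=f_\mu(t,x,u(t,x))$. Applying (\ref{sob}) for each $t$, we see that ${\bf F}_\mu:E\to L^2(Q)$ is Lipschitz and that
\begin{equation}\label{growth}
\|{\bf F}_\mu(u)\|\leq\|e\|+L\|u\|_V.
\end{equation}

\begin{lemma}\label{gard}
There are $\kappa,K>0$ and a ball $B\subset\R^N$ such that, for all $w\in H^1$,
\[
\kappa\|w\|_{H^1}^2\leq\int_{\R^N}\left(|\nabla w|^2+(a-b)w^2\right)\dd x+K\int_Bw^2\dd x.
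\]
\end{lemma}
\noindent{\bf Proof:} Let $\kappa:=\frac12\min\{1,a\}$. Choose a function $b_1$, bounded by some $K$ and vanishing outside some ball $B$, with $S\|b-b_1\|_{L^p}\leq\kappa$. By (\ref{sob}), $\int bw^2\leq\kappa\|w\|_{H^1}^2+K\int_Bw^2$, while $\int(|\nabla w|^2+aw^2)\geq2\kappa\|w\|_{H^1}^2$.\hfill$\square$

\medskip
Averaging in $t$ gives $\widehat\gamma\leq b-a$ and
\[
\|\widehat\gamma w\|_{L^2}\leq L\|w\|_{H^1}\quad\mbox{for }w\in H^1.
\]
So multiplication by $\widehat\gamma$ has $\Delta$-bound zero, and by the Kato--Rellich theorem \cite[Th.~X.12]{RS} the operator $\Delta+\widehat\gamma$, with domain $H^2$, is self-adjoint and bounded above. Let $Y_\gamma\subset H^2$ be its spectral subspace for $[0,+\infty)$, and put
\[
q_\gamma(w):=\int_{\R^N}\left(|\nabla w|^2-\widehat\gamma w^2\right)\dd x.
\]

\begin{lemma}\label{spec}
The space $Y_\gamma$ is finite dimensional. If $\Ker(\Delta+\widehat\gamma)=\{0\}$ and $X$ is a finite dimensional space with $Y_\gamma\subset X\subset H^2$, then the determinant of the quadratic form $q_\gamma$ on $X$ is nonzero and has sign $(-1)^{m_\gamma}$.
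\end{lemma}
\noindent{\bf Proof:} On $Y_\gamma$ we have $q_\gamma\leq0$, so $\kappa\|w\|_{H^1}^2\leq K\int_Bw^2$ by Lemma \ref{gard}. An infinite $L^2$-orthonormal sequence in $Y_\gamma$ would thus be bounded in $H^1$. Being weakly null, it would tend to zero in $L^2(B)$ by Rellich's theorem, contrary to the same inequality. Hence $Y_\gamma$ is finite dimensional and spanned by eigenfunctions.

If the kernel is trivial, then $\dim Y_\gamma=m_\gamma$. By the spectral theorem the splitting $X=Y_\gamma\oplus(X\cap Y_\gamma^\perp)$ is $q_\gamma$-orthogonal, and $q_\gamma$ is negative definite on the first summand and positive definite on the second.\hfill$\square$

\begin{lemma}\label{reg}
Let $\lambda>0$ and $\mu\in\{0,1\}$. If $u\in E$ satisfies
\begin{equation}\label{weak}
(u_t,\varphi)+\lambda(\nabla u,\nabla\varphi)=\lambda({\bf F}_\mu(u),\varphi)
\end{equation}
for all $\varphi\in E$, then $u$ is a $T$-periodic solution of $u_t=\lambda\Delta u+\lambda f_\mu(t,x,u)$ in the class \eqref{class}.
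\end{lemma}
\noindent{\bf Proof:} The map $g(t,w):=f_\mu(t,\cdot,w(\cdot))$ satisfies (\ref{g}), by (\ref{lip}), (\ref{hol}) and (\ref{sob}). The function $t\mapsto u(t)\in L^2$ is periodic and locally absolutely continuous. By (\ref{weak}), for a.e. $t$ we have $\Delta u(t)=\lambda^{-1}u_t(t)-g(t,u(t))\in L^2$, and so $u(t)\in H^2$. Fix such a time $t_0$, let $\tilde u$ solve the Cauchy problem of Section 2 with $\tilde u(t_0)=u(t_0)$, and put $w:=u-\tilde u$. For a.e. $t>t_0$,
\[
\frac1{2\lambda}\frac{\mathrm d}{\mathrm dt}\|w\|_{L^2}^2\leq-\|\nabla w\|_{L^2}^2+L\|w\|_{H^1}\|w\|_{L^2}\leq\left(1+\frac{L^2}4\right)\|w\|_{L^2}^2.
\]
Gronwall's inequality gives $u=\tilde u$ on $[t_0,+\infty)$, and (\ref{class}) follows by periodicity.\hfill$\square$

\section{Averaging degree formula}

Choose nonzero finite dimensional subspaces $X_1\subset X_2\subset\cdots$ of $H^2$ whose union is dense in $H^1$. We take $X_1\supset Y_\omega$ if (\ref{inf}) is assumed, and also $X_1\supset Y_\alpha$ if (\ref{zero}) is assumed. Let
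\[
E_n:=\Big\{w_0+\sum_{i=1}^n\Big(w_i\cos\frac{2\pi it}T+z_i\sin\frac{2\pi it}T\Big)\ \Big|\ w_i,z_i\in X_n\Big\}
\]
and $U_n(\rho):=\{u\in E_n\mid\|u\|_E<\rho\}$. We identify $X_n$ with the time independent elements of $E_n$. Clearly $\partial_tE_n\subset E_n$. The union of the $E_n$ is dense in $E$: truncate the Fourier series in $t$ and approximate its coefficients in $H^1$.

For $\lambda\in(0,1]$ and $\mu\in[0,1]$ define ${\bf G}_n^{\lambda,\mu}:E_n\to E_n$ by
\[
({\bf G}_n^{\lambda,\mu}(u),\varphi)=(u_t,\varphi)+\lambda(\nabla u,\nabla\varphi)-\lambda({\bf F}_\mu(u),\varphi),\qquad\varphi\in E_n.
\]
This map is continuous in $(\lambda,\mu,u)$, and its zeros are the $u\in E_n$ that satisfy (\ref{weak}) for all $\varphi\in E_n$. The map ${\bf G}_n:={\bf G}_n^{1,1}$ corresponds to (\ref{eq}) and does not depend on $\gamma$. Put $Q_B:=(\R/T\Z)\times B$, with $B$ from Lemma \ref{gard}.

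\begin{lemma}\label{key}
There is $C>0$, independent of $n$, $\lambda$ and $\mu$, such that every zero $u$ of ${\bf G}_n^{\lambda,\mu}$ satisfies
\[
\|u\|_E\leq C\left(\|u\|_{L^2(Q_B)}+\|e\|\right).
\]
\end{lemma}
\noindent{\bf Proof:} By periodicity, $(u_t,u)=0$ and $(\nabla u,\nabla u_t)=0$. Taking $\varphi=u$ in (\ref{weak}) and using (\ref{point}) we get
\[
\|\nabla u\|^2=({\bf F}_\mu(u),u)\leq\|e\|\|u\|+((b-a)u,u).
\]
Lemma \ref{gard}, integrated in $t$, now gives $\kappa\|u\|_V^2\leq\|e\|\|u\|+K\|u\|_{L^2(Q_B)}^2$, and so
\[
\kappa\|u\|_V\leq\|e\|+K\|u\|_{L^2(Q_B)}.
\]
Taking $\varphi=u_t$ we get $\|u_t\|^2=\lambda({\bf F}_\mu(u),u_t)$, so $\|u_t\|\leq\|e\|+L\|u\|_V$ by (\ref{growth}).\hfill$\square$

\begin{proposition}\label{apriori}
Let $\Lambda=\{1\}$ or $\Lambda=[0,1]$, and let $\gamma$ be nonresonant at every $\lambda\in\Lambda$. There are $n_0$ and $0<r<1<R$ such that, for $n\geq n_0$, $\lambda\in\Lambda\setminus\{0\}$ and $\mu\in[0,1]$, the map ${\bf G}_n^{\lambda,\mu}$ has\\
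{\em(i)} no zeros with $\|u\|_E\geq R$, if $\gamma=\omega$;\\
{\em(ii)} no zeros with $0<\|u\|_E\leq r$, if $\gamma=\alpha$.
\end{proposition}
\noindent{\bf Proof:} Otherwise there are zeros $u_j\neq0$ of ${\bf G}_{n_j}^{\lambda_j,\mu_j}$, with $n_j\to\infty$ and $\lambda_j\to\lambda\in\Lambda$, such that $\rho_j:=\|u_j\|_E$ tends to $\infty$ in case (i) and to $0$ in case (ii). Since $e=0$ in case (ii), in both cases $e/\rho_j\to0$ pointwise and in $L^2(Q)$. Along a subsequence, $v_j:=u_j/\rho_j$ converges to some $v\in E$ in the sense (\ref{conv}). Dividing the estimate of Lemma \ref{key} by $\rho_j$ we obtain $1\leq C\|v\|_{L^2(Q_B)}$. Thus $v\neq0$.

The functions $h_j:={\bf F}_{\mu_j}(u_j)/\rho_j$ converge a.e. to $\gamma v$. Indeed, at a point where $v_j\to v\neq0$, the numbers $|u_j|=\rho_j|v_j|$ are eventually positive and tend to $\infty$ in case (i) and to $0$ in case (ii), so
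\[
h_j=\Big(\mu_j\frac{f(t,x,u_j)}{u_j}+(1-\mu_j)\gamma\Big)v_j\to\gamma v.
\]
At a point where $v_j\to0$ we have $|h_j|\leq e/\rho_j+l|v_j|\to0$. By (\ref{growth}) the $h_j$ are bounded in $L^2(Q)$, so they converge to $\gamma v$ weakly. For $\varphi\in\bigcup_nE_n$ and large $j$,
\begin{equation}\label{scaled}
(\partial_tv_j,\varphi)+\lambda_j(\nabla v_j,\nabla\varphi)=\lambda_j(h_j,\varphi).
\end{equation}
Passing to the limit and using density, we get
\[
(v_t,\varphi)+\lambda(\nabla v,\nabla\varphi)=\lambda(\gamma v,\varphi)\quad\mbox{for all }\varphi\in E.
\]
If $\lambda>0$, then by Lemma \ref{reg} $v$ is a nonzero $T$-periodic solution of (\ref{lin}), a contradiction.

If $\lambda=0$, then $v_t=0$, so $v$ is an element of $H^1(\R^N)$. For time independent $\varphi\in\bigcup_nX_n$ the first term of (\ref{scaled}) vanishes. Dividing by $\lambda_j$ before passing to the limit, we obtain
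\[
\int_{\R^N}\nabla v\cdot\nabla\varphi\dd x=\int_{\R^N}\widehat\gamma v\varphi\dd x.
\]
By density $-\Delta v=\widehat\gamma v\in L^2$. Hence $v\in H^2$ and $0\neq v\in\Ker(\Delta+\widehat\gamma)$, again a contradiction.\hfill$\square$

\begin{theorem}\label{degree}
In the setting of Proposition \ref{apriori}, let $n\geq n_0$, and put $\rho:=R$ if $\gamma=\omega$ and $\rho:=r$ if $\gamma=\alpha$. Then $\Deg({\bf G}_n,U_n(\rho))=\pm1$. If $\Lambda=[0,1]$, then
\[
\Deg({\bf G}_n,U_n(\rho))=(-1)^{m_\gamma}.
\]
\end{theorem}
\noindent{\bf Proof:} We have ${\bf G}_n^{\lambda,0}=D+\lambda A$, where $D,A:E_n\to E_n$ are the linear maps given by $Du=u_t$ and $(Au,\varphi)=(\nabla u,\nabla\varphi)-(\gamma u,\varphi)$. For $\lambda\in\Lambda\setminus\{0\}$ the map $D+\lambda A$ has no zeros on $\partial U_n(\rho)$, so it is invertible. The homotopy ${\bf G}_n^{1,\mu}$, $\mu\in[0,1]$, has no zeros there either. Therefore
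\[
\Deg({\bf G}_n,U_n(\rho))=\sgn\det(D+A)=\pm1.
\]

Let $\Lambda=[0,1]$. Then $\det(D+\lambda A)$ has constant sign on $(0,1]$. Split $E_n$ orthogonally as $X_n\oplus Z_n$, where $Z_n$ consists of the functions with zero time average. In block form,
\[
D+\lambda A=\begin{pmatrix}\lambda A_{11}&\lambda A_{12}\\ \lambda A_{21}&D_Z+\lambda A_{22}\end{pmatrix},\qquad D_Z:=D|_{Z_n}.
\]
Taking the factor $\lambda$ out of the first block row, we find
\[
\lim_{\lambda\to0^+}\lambda^{-\dim X_n}\det(D+\lambda A)=\det\begin{pmatrix}A_{11}&A_{12}\\0&D_Z\end{pmatrix}=\det A_{11}\cdot\det D_Z.
\]
The map $D_Z$ is skew-symmetric and injective, so its eigenvalues form conjugate pairs of nonzero imaginary numbers, and $\det D_Z>0$. For $w\in X_n$ we have $(A_{11}w,w)=Tq_\gamma(w)$. By Lemma \ref{spec}, the limit is nonzero and has sign $(-1)^{m_\gamma}$.\hfill$\square$

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

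\noindent{\bf Proof of Theorem \ref{T1}:} Apply Theorem \ref{degree} with $\gamma=\omega$ and $\Lambda=\{1\}$. For every large $n$ it yields a zero $u_n$ of ${\bf G}_n$ with $\|u_n\|_E<R$. Along a subsequence, $u_n$ converges to some $u\in E$ in the sense (\ref{conv}). The functions ${\bf F}_1(u_n)$ are bounded in $L^2(Q)$ and converge a.e. to ${\bf F}_1(u)$, hence also weakly. Thus $u$ satisfies (\ref{weak}) with $\lambda=\mu=1$ for all $\varphi\in\bigcup_nE_n$, and by density for all $\varphi\in E$. By Lemma \ref{reg}, $u$ is the required solution.\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{T2}:} Apply Theorem \ref{degree} with $\Lambda=[0,1]$, once for $\gamma=\omega$ and once for $\gamma=\alpha$. By additivity, for every large $n$,
\[
\Deg\big({\bf G}_n,U_n(R)\setminus\overline{U_n(r)}\big)=(-1)^{m_\omega}-(-1)^{m_\alpha}\neq0.
\]
So ${\bf G}_n$ has a zero $u_n$ with $r<\|u_n\|_E<R$. As in the previous proof, a subsequence converges in the sense (\ref{conv}) to a $T$-periodic solution $u$ of (\ref{eq}) in the class (\ref{class}). Since $e=0$, Lemma \ref{key} gives $r\leq C\|u_n\|_{L^2(Q_B)}$. This inequality passes to the limit, and therefore $u\neq0$.\hfill$\square$

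\end{document}
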